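# Sharp low frequency asymptotics for Maxwell's equations in rough and long-range media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that radiating solutions of the generalized Maxwell system in an exterior domain of $\mathbb R^N$ converge to static solutions as the frequency tends to zero. He assumed that $N$ is odd and that the coefficients are $C^1$ near infinity and approach the identity like $r^{-\tau}$ with $\tau>(N+1)/2$. We prove this for every $N\ge3$ and every $\tau>0$. Only a radial derivative is needed, and a merely measurable term of size $r^{-1-\tau}$ may be added. After removal of the pole, the resolvent converges in operator norm from $L^2_s$ to $L^2_{-t}$ for all $s,t>1/2$. For $s,t<N/2$ the remainder of the truncated Neumann series has exact order $|\omega|^{s+t-1}$. A counterexample shows that the decay exponents are sharp.

## 1. Setting and results

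### 1.1 Setting

Let $N\ge3$ and $1\le q\le N-1$. Let $\Omega\subset\mathbb R^N$ be a domain whose complement is a compact subset of $\{r<r_0\}$, where $r=|x|$ and $r_0\ge1$. Put $\rho=\max(1,r)$, and let $L^2_a$ have the norm $\|u\|_a=\|\rho^au\|_{L^2(\Omega)}$. The space $L^2_{\rm loc}$ refers to all bounded subsets of $\Omega$, up to the boundary.

Fields are pairs $u=(E,H)$ of a complex $q$-form and a $(q+1)$-form. We write $u\cdot v$ for the pointwise Hermitian product and $\langle u,v\rangle=\int u\cdot v$. Let $d$ be the exterior derivative and $-\delta$ its formal adjoint; $d$ and $\delta$ are called rot and div in [P1]. With $\iota$ the contraction with $\partial_r$, set
$$M(E,H)=(\delta H,dE),\qquad M'(E,H)=(\delta E,dH),\qquad \sigma(E,H)=(\iota H,dr\wedge E).$$
The matrix $\sigma$ is Hermitian and $|\sigma|\le1$. For radial $\psi$ we have $M(\psi u)=\psi Mu+\psi'\sigma u$.

**Boundary conditions.** Let $d_\Gamma$ be a closed realization of $d$ on square integrable $q$-forms whose domain contains $C_c^\infty(\Omega)$. Then
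$$D(E,H)=i(-d_\Gamma^*H,\;d_\Gamma E)$$
is a self-adjoint realization of $iM$. Put $K=\ker D$.

If $\psi$ is bounded, Lipschitz and constant on $\{r\le r_0\}$, then $\psi\operatorname{dom}D\subset\operatorname{dom}D$; to see this, truncate and mollify $(\psi-\psi(0))u$. A *cut-off* is a radial $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ on $\{r\le r_0\}$. We write $u\in\mathcal D_{\rm loc}$ if $\chi u\in\operatorname{dom}D$ for every cut-off. If also $u,Du\in L^2$, then $u\in\operatorname{dom}D$. We assume:

**(B1)** If $u_n\in\operatorname{dom}D\cap K^\perp$ and $u_n,Du_n$ are bounded in $L^2_{\rm loc}$, then a subsequence of $(u_n)$ converges in $L^2_{\rm loc}$.

**(B2)** If $q=N-1$, then $(0,\chi\,dx^1\wedge\dots\wedge dx^N)\in\operatorname{dom}D$ for every cut-off $\chi$.

The perfect conductor of [P1] is the minimal realization, for which (B2) is automatic. In that case both components of any $u\in\operatorname{dom}D\cap K^\perp$ have zero tangential trace, and $M'u=0$. So (B1) follows from the Maxwell local compactness property [P1, Definition 2.4], which holds for Lipschitz domains. In the same way, the selection theorem of [BPS] gives (B1) for mixed boundary conditions on weak Lipschitz domains with weak Lipschitz interface.

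**Coefficients.** Let $\Lambda=\operatorname{diag}(\varepsilon,\mu)$ be measurable, bounded, Hermitian and uniformly positive definite. We assume:

**(C)** For some $\tau>0$ we have $\Lambda=A+V$ on $\{r>r_0\}$, with $A$ Hermitian and block diagonal, and
$$|A-I|\le Cr^{-\tau},\qquad |\partial_rA|\le Cr^{-1-\tau},\qquad |V|\le Cr^{-1-\tau}.$$

Here $\partial_rA$ is the distributional derivative of the Cartesian entries. No angular regularity is required.

The operator $\mathcal M=\Lambda^{-1}D$ is self-adjoint for $\langle\Lambda\,\cdot,\cdot\rangle$. Let $\Pi$ be the orthogonal projection onto $K$ for this product, and put $Q=1-\Pi$. Let $P$ be the ordinary orthogonal projection onto $K$. The *static solution operator* $G$ satisfies $\mathcal MG=Q$ and $\Pi G=0$; it is constructed in Proposition 4.

For $\operatorname{Im}\omega>0$ put $R(\omega)=(\mathcal M-\omega)^{-1}$. For real $\omega\ne0$, a solution $u\in\mathcal D_{\rm loc}$ of $(\mathcal M-\omega)u=f$ is called *radiating* if
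$$u\in L^2_{-t}\ \text{ for all }t>\tfrac12,\qquad (1+\sigma)u\in L^2_a\ \text{ for some }a>-\tfrac12 .$$
This is [P1, Definition 3.2]. The solution operator of $(M+i\omega\Lambda)u=f$ studied there is $\mathcal L_\omega=iR(\omega)\Lambda^{-1}$.

### 1.2 Previous results

Call $\Lambda$ *$\tau$-$C^1$-admissible* if it is $C^1$ near infinity and $|\Lambda-I|+r|\nabla\Lambda|=O(r^{-\tau})$. Such a medium satisfies (C) with $V=0$.

- Pauly [P1, Theorem 5.3, Corollary 5.5] proves convergence to the static solution, from $L^2_s$ to $L^2_{-t}$ and without a rate. He assumes $N$ odd, $\tau$-$C^1$-admissibility with $\tau>(N+1)/2$, $1/2<s<N/2$ and $s+t>(N+1)/2$.
- Pauly [P2, Main Theorem] obtains expansions with remainder $O(|\omega|^J)$ for every integer $J\ge1$, with correction terms from order $N-1$ on. He assumes $N$ odd, $q\le N-2$, $s>J+1/2$ outside a discrete set, $t>\max\{J+2-N/2,\,1/2\}$, and $\tau$-$C^1$-admissibility with $\tau>\max\{(N+1)/2,\,s+t\}$.
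- Osterbrink and Pauly [OP] extend the convergence theorem to mixed boundary conditions for $N=3$. Their coefficients are short range and $C^1$ near infinity.
- D'Ancona and Schnaubelt [DS] prove resolvent bounds down to zero frequency in $\mathbb R^3$, for scalar $C^2$ coefficients with $\Lambda-I$ decaying faster than $r^{-2}$.

Low energy expansions for the Hodge Laplacian in smooth geometries are given in [GS, SW]. Long-range low frequency estimates are known for scalar operators with smooth coefficients [Bo, BH, BR]. I know of no earlier low frequency theorem for the Maxwell system that covers general long-range anisotropic media, or media with no regularity near infinity.

### 1.3 New results

**Theorem 1.** Assume (B1), (B2) and (C). There is $\omega_0>0$ such that the following hold on $\Sigma=\{\operatorname{Im}\omega\ge0,\ 0<|\omega|\le\omega_0\}$.

**(a)** Let $s,t>1/2$. For real $\omega\in\Sigma$ and $f\in L^2_s$ there is exactly one radiating solution $R(\omega)f$. In particular, $\mathcal M$ has no eigenvalue in $\Sigma$. The map $R:\Sigma\to B(L^2_s,L^2_{-t})$ is norm continuous.

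**(b)** Let $s,t\in(1/2,N/2)$ and $J=\lceil s+t-1\rceil$. There are $c,C>0$ such that
$$c\,|\omega|^{s+t-1}\le\Big\|R(\omega)+\frac{\Pi}{\omega}-\sum_{j=0}^{J-1}\omega^jG^{j+1}\Big\|_{L^2_s\to L^2_{-t}}\le C\,|\omega|^{s+t-1}.$$
The upper bound holds on $\Sigma$, and the lower bound for all sufficiently small $\omega\in\Sigma$.

**(c)** For all $s,t>1/2$ and $\omega\in\Sigma$,
$$\|R(\omega)+\omega^{-1}\Pi-G\|_{L^2_s\to L^2_{-t}}\le C_{s,t}\,|\omega|^{\min(1,\,s+t-1)}.$$

**Corollary 2.** Under the same hypotheses, let $s,t\in(1/2,N/2)$, let $\omega_n\in\Sigma$ tend to $0$, and let $f_n\to f$ in $L^2_s$. Then $\mathcal L_{\omega_n}f_n$ converges in $L^2_{-t}$ if and only if $\omega_n^{-1}Pf_n$ does.

In particular, for the domains and data of [P1, Theorem 5.3], the convergence asserted there holds for all $N\ge3$, under (C) alone, and with every weight $\tilde t<-1/2$ in place of $\tilde t<s-(N+1)/2$.

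**Theorem 3.** Let $N=3$, $q=1$, $\mu=1$, and let $\Omega=\{r>1\}$ have a perfectly conducting boundary. There is a smooth scalar $\varepsilon(r)\ge1/2$ with
$$|\varepsilon-1|+|\nabla\varepsilon|\le C/r$$
for which the following holds. For some $f\in C_c^\infty(\Omega)$ with $\Pi f=0$ and some $\omega_n\to0$ with $\operatorname{Im}\omega_n>0$, the numbers $|\langle R(\omega_n)f,f\rangle|$ grow faster than every power of $1/|\omega_n|$.

Thus neither bound $r^{-1-\tau}$ in (C) can be weakened to $r^{-1}$. The restriction $s,t>1/2$ is already necessary in vacuum, where radiating waves have size $r^{(1-N)/2}$.

For the classical equations ($N=3$, $q=1$) the comparison is as follows.

| | Medium | Weights | Error of the static approximation |
|---|---|---|---|
| [P1] | $C^1$ near infinity, $\tau>2$ | $s,t>1/2$, $s+t>2$ | $o(1)$ |
| [P2] | $C^1$ near infinity, $\tau>s+t>3$ | $s,t>3/2$ | $O(\lvert\omega\rvert)$ |
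| Theorem 1 | (C), any $\tau>0$ | $s,t>1/2$ | $O(\lvert\omega\rvert^{\min(1,s+t-1)})$ |

As in [P1], we exclude $N=2$ and $q=0$. We do not treat remainders of order $N-1$ or higher, which [P2] obtains for rapidly decaying perturbations.

**Method.** The proof in [P1] perturbs the free resolvent. We instead combine a static estimate on $r\lesssim1/|\omega|$ with a Morawetz estimate at larger scales. Morawetz identities for Maxwell's equations with matrix coefficients in $\mathbb R^3$ appear in [CMS]. Our truncated multipliers follow the idea of Perthame and Vega [PV], and the radiation estimate is in the tradition of Ikebe and Saitō [IS].

We may assume $\tau<1$. After enlarging $r_0$, we may also assume $A\ge1/2$. On $\{r\le r_0\}$ we put $A=I$ and $V=\Lambda-I$.

## 2. Static theory

We use two classical facts on $\mathbb R^N$ [St, StW]; see also [Mc].

- The Riesz transforms are bounded on $L^2_a$ for $|a|<N/2$.
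- Convolution with a kernel bounded by $C|x|^{1-N}$ is bounded from $L^2_a$ to $L^2_{a-1}$ for $1-N/2<a<N/2$.

Put $M''(F_1,F_2)=(dF_1,\delta F_2)$, so that $\Delta=M^2+M''M'$. The operators $I_1=\Delta^{-1}M$ and $I_2=\Delta^{-1}M''$ are convolutions with kernels that are homogeneous of degree $1-N$ and smooth away from $0$. The operator $P_0=I_2M'=1-I_1M$ is a matrix of second order Riesz transforms.

Fix a smooth radial $\eta$ with $0\le\eta\le1$, $\eta=0$ for $r\le2r_0$ and $\eta=1$ for $r\ge3r_0$. Suppose $u\in L^2_{-1}$ and $Mu,M'u\in L^2_a$, where $0\le a<N/2$. Truncation and mollification give $\eta u=I_1M(\eta u)+I_2M'(\eta u)$. Hence $u\in L^2_{a-1}$ and
$$\|u\|_{a-1}\lesssim\|Mu\|_a+\|M'u\|_a+\|u\|_{L^2(\Omega\cap\{r<3r_0\})}.\tag{2.1}$$
Note that $M'g=0$ for $g\in K^\perp$, because $M''$ maps test forms into $K$.

**Proposition 4.** Assume (B1) and (B2). Let $\Lambda$ be bounded, Hermitian and uniformly positive definite, with $\Lambda\to I$ uniformly at infinity.

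(i) $P$, $\Pi$ and $Q$ are bounded on $L^2_a$ for $|a|<N/2$. For $f\in L^2_a$ we have $\Pi f\in\mathcal D_{\rm loc}$ and $D\Pi f=0$.

(ii) There is an operator $G$ with values in $\mathcal D_{\rm loc}$, bounded from $L^2_a$ to $L^2_{a-1}$ for $1-N/2<a<N/2$, such that
$$\mathcal MG=Q,\qquad QG=GQ=G,\qquad G\mathcal Mu=Qu\quad(u\in\operatorname{dom}D).$$

For $a<0$ the operators are understood as continuous extensions from $L^2$.

*Proof.* **The projection $P$.** Let $0\le a<N/2$ and $f\in L^2_a$. Put $k=(E,H)=Pf$ and $g=f-k$. Then
$$\eta k=P_0(\eta f)-I_2M'(\eta g)+I_1M(\eta k).\tag{2.2}$$
The forms $M'(\eta g)$ and $M(\eta k)$ are supported in $\operatorname{supp}\nabla\eta$ and have $L^2$ norm $\lesssim\|f\|_0$. We claim that both have integral zero.

For a constant pair $c$ we have $\int M'(\eta g)\cdot c=\langle g,M''(\eta c)\rangle$. This vanishes, since $M''(\eta c)$ is a test form in $K$.

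Next, $\delta(\eta H)$ is compactly supported and co-closed. Constant $q$-forms are exact since $q\ge1$, so its integral vanishes. Likewise $d(\eta E)$ is compactly supported and closed, and constant $(q+1)$-forms are co-exact if $q+1<N$. If $q+1=N$, then (B2) gives
$$\int d(\eta E)\cdot{\rm vol}=-\langle E,\delta((1-\eta){\rm vol})\rangle=\langle d_\Gamma E,(1-\eta){\rm vol}\rangle=0 .$$

This proves the claim. The last two terms of (2.2) are therefore $O(r^{-N}\|f\|_0)$ at infinity. They are also bounded in $L^2$ by $\|f\|_0$. Hence $\|Pf\|_a\lesssim\|f\|_a$. Negative $a$ follow by duality.

**The projection $\Pi$.** Let $0\le a<N/2$. Write $\Lambda-I=W_1+W_2$, where $W_1$ has bounded support and $\|W_2\|_\infty$ is so small that $PW_2$ has norm less than $1$ on both $L^2$ and $L^2_a$. The field $k=\Pi f$ satisfies $Pk=k$ and $P\Lambda k=P\Lambda f$. Hence
$$(1+PW_2)k=P\Lambda f-PW_1k .$$
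The right side has $L^2_a$ norm $\lesssim\|f\|_a$, so a Neumann series gives $\|k\|_a\lesssim\|f\|_a$. Duality gives negative $a$. The last assertion of (i) follows by density.

**The operator $G$.** We first show that
$$\|u\|_{-1}\lesssim\|Du\|_0\qquad(u\in\operatorname{dom}D\cap K^\perp).\tag{2.3}$$
Otherwise there are such $u_n$ with $\|u_n\|_{-1}=1$ and $Du_n\to0$. By (B1) and (2.1) with $a=0$, a subsequence converges in $L^2_{-1}$ to some $u\ne0$. The limit lies in $\mathcal D_{\rm loc}$ and satisfies $Du=0$, $M'u=0$ and $Pu=0$. By (2.1) with $a=1$ it lies in $L^2$. So $u\in K\cap K^\perp$, a contradiction.

By (2.3), the map $Du\mapsto(1-P)u$ extends to a bounded operator $G_0:K^\perp\to L^2_{-1}$. Set $G_0=0$ on $K$. Then $G_0$ takes values in $\mathcal D_{\rm loc}$, and
$$DG_0=1-P,\qquad PG_0=0,\qquad M'G_0=0 .$$
By (2.1), $G_0:L^2_a\to L^2_{a-1}$ is bounded for $0\le a<N/2$. For $f,g\in L^2_1$, both $G_0f$ and $G_0g$ lie in $\operatorname{dom}D\cap K^\perp$, so
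$$\langle G_0f,g\rangle=\langle G_0f,DG_0g\rangle=\langle f,G_0g\rangle .$$
Duality now gives the range $1-N/2<a<0$.

Put $G=QG_0\Lambda Q$. The stated identities follow from $P\Lambda Q=0$, $QP=0$, $D\Pi=0$ and $Q\mathcal M=\mathcal M$. ∎

## 3. Multiplier inequalities

Our fields need not lie in $H^1_{\rm loc}$, even near infinity. We therefore derive the Morawetz identity by an inner variation.

**Lemma 5.** On $\{r>r_0\}$, let $\nu\ge0$ be a bounded Hermitian matrix acting on $k$-forms, with $\partial_r\nu\in L^\infty$. Let $E$ be a $k$-form with $E,dE\in L^2$ and $\delta(\nu E)=0$, and put $E_n=dr\wedge\iota E$. Then every real, bounded, Lipschitz $\varphi(r)$ vanishing for $r\le2r_0$ satisfies
$$-2\operatorname{Re}\int\varphi\,\iota dE\cdot\nu E=\int\Big(\varphi'+(N-1-2k)\frac\varphi r\Big)\nu E\cdot E+2\Big(\frac\varphi r-\varphi'\Big)\operatorname{Re}(E_n\cdot\nu E)+\varphi\,(\partial_r\nu)E\cdot E .$$

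*Proof.* By dominated convergence we may assume $\varphi\in C_c^\infty((r_0,\infty))$. Let $\Phi_z$ be the flow of $\varphi\partial_r$, and put
$$E_z=\Phi_z^*E,\qquad F_1(z)=\int\nu E_z\cdot E_z,\qquad F_2(z)=\operatorname{Re}\int E_z\cdot\nu E .$$
The function
$$F_1(z)-2F_2(z)+F_1(0)=\int\nu(E_z-E)\cdot(E_z-E)$$
has a minimum at $z=0$. So $F_1'(0)=2F_2'(0)$, provided both derivatives exist.

Cartan's formula gives
$$E_z-E=d\int_0^z\varphi\,\iota E_{z'}\,dz'+\int_0^z\varphi\,\iota\,\Phi_{z'}^*dE\,dz' .$$
This holds for smooth $E$, and for our $E$ by mollification. The first term is $d$ of a compactly supported form, so it is orthogonal to $\nu E$. The second integrand is continuous in $L^2$. Thus $F_2'(0)=\operatorname{Re}\int\varphi\,\iota dE\cdot\nu E$.

A change of variables gives
$$F_1(z)=\int(\nu\circ\Phi_{-z})B_zE\cdot B_zE\;j_z .$$
The matrix $B_z$ and the Jacobian $j_z$ are smooth in $(z,x)$ and equal $1$ at $z=0$ and off $\operatorname{supp}\varphi$. Their derivatives are
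$$\partial_zB_z|_{z=0}E=k\frac\varphi rE+\Big(\varphi'-\frac\varphi r\Big)E_n,\qquad \partial_zj_z|_{z=0}=-\varphi'-(N-1)\frac\varphi r .$$
The quotients $(\nu\circ\Phi_{-z}-\nu)/z$ are uniformly bounded and tend to $-\varphi\,\partial_r\nu$ in $L^1$, hence weak-$*$ in $L^\infty$. Therefore $F_1'(0)$ exists, and $-F_1'(0)$ is the right side of the asserted identity. ∎

**Lemma 6.** Let $\operatorname{Im}\omega>0$ and $w\in\operatorname{dom}D$, with $Aw\perp K$ and $(M+i\omega A)w=g$. Let $\psi(r)\ge0$ be Lipschitz, nonincreasing and constant on $[0,3r_0]$. Suppose that $m=r\psi$ is bounded and nondecreasing. Put
$$\mathcal E=\int\Big(\psi\rho^{-\tau}+\frac{|\psi'|}{|\omega|}\Big)|w|^2+\int\Big(m+\frac{\psi}{|\omega|}\Big)|g||w| .$$
Then, with constants independent of $\omega$, $\psi$ and $w$,
$$\int m'|w|^2\lesssim\mathcal E+(\sup m)\int|g||w|,\tag{3.1}$$
$$\int m'|(1+\sigma)w|^2\lesssim\mathcal E+\sup(m\rho^{-\tau})\int|g||w| .\tag{3.2}$$

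*Proof.* Write $w=(E,H)$, $g=(g_E,g_H)$ and $A=\operatorname{diag}(A_1,A_2)$. Put $e=A_1E\cdot E$, $h=A_2H\cdot H$ and $\varphi=\eta m$.

**Energy identity.** Skew-symmetry of $M$, applied to $\varphi w$ and $w$, gives
$$\int\varphi'\,\sigma w\cdot w+2\operatorname{Im}\omega\int\varphi\,Aw\cdot w=-2\operatorname{Re}\int\varphi\,g\cdot w .\tag{3.3}$$
The same identity with $1$ in place of $\varphi$ gives
$$\operatorname{Im}\omega\int|w|^2\lesssim\int|g||w| .\tag{3.4}$$

**Balance of electric and magnetic energy.** Insert the equations into $\langle\delta H,\psi E\rangle=-\langle H,d(\psi E)\rangle$. This gives
$$i\omega\int\psi e-i\bar\omega\int\psi h=\int\psi\,(g_E\cdot E+H\cdot g_H)+\int\psi'\,H\cdot(dr\wedge E).$$
Both integrals on the left are nonnegative. The reverse triangle inequality therefore yields
$$\Big|\int\psi(e-h)\Big|\le\frac1{|\omega|}\int\big(\psi|g||w|+|\psi'||w|^2\big)\le\mathcal E .\tag{3.5}$$

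**Morawetz identity.** Since $M'Aw=0$, Lemma 5 applies to $E$ with $\nu=A_1$ and $k=q$. It also applies to $*H$ with $\nu=*A_2*^{-1}$ and $k=N-q-1$. Note that $\iota\,d{*H}=*(dr\wedge\delta H)$. Let $\pi$ be the pointwise orthogonal projection $\pi w=(dr\wedge\iota E,\ \iota(dr\wedge H))$. Adding the two identities and inserting $Mw=g-i\omega Aw$, we get
$$\begin{aligned}&\int\varphi'Aw\cdot w+2\Big(\frac\varphi r-\varphi'\Big)\operatorname{Re}(\pi w\cdot Aw)+\varphi(\partial_rA)w\cdot w+(N-1-2q)\frac\varphi r(e-h)\\&\qquad+2\operatorname{Im}\omega\int\varphi\,\sigma Aw\cdot Aw=-2\operatorname{Re}\int\varphi\,\sigma g\cdot Aw .\end{aligned}$$

On $\{r\le3r_0\}$, every term in the first line is $O(\psi|w|^2)$, and so are $m'|w|^2$ and $\psi(e-h)$.

On $\{r>3r_0\}$ we have $\varphi=m$ and $0\le m'\le\psi$. By (C) and $\pi w\cdot w\ge0$, the sum of the first three terms is at least $m'|w|^2-C\psi\rho^{-\tau}|w|^2$ there.

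The fourth term is controlled by (3.5). Hence
$$\int m'|w|^2+2\operatorname{Im}\omega\int\varphi\,\sigma Aw\cdot Aw\le C\mathcal E .\tag{3.6}$$
Together with (3.4), this proves (3.1).

For (3.2), add (3.3) to (3.6). Replacing $\varphi'$ by $m'$ in (3.3) costs $O(\mathcal E)$. Since $0\le1+\sigma\le2$,
$$(1+\sigma)w\cdot w\ge\tfrac12|(1+\sigma)w|^2,\qquad \sigma Aw\cdot Aw+Aw\cdot w\ge-C\rho^{-\tau}|w|^2 .$$
Now (3.4) gives (3.2). ∎

## 4. The uniform estimate

For $\operatorname{Im}\omega>0$ put
$$T(\omega)=R(\omega)Q=R(\omega)+\omega^{-1}\Pi .$$
We use the scaled variable and norms
$$y=|\omega|\rho,\qquad [u]_a=\|y^au\|_0=|\omega|^a\|u\|_a .$$
In the ranges of Proposition 4, uniformly in $\omega$,
$$[Qf]_a\lesssim[f]_a,\qquad |\omega|\,[Gf]_{a-1}\lesssim[f]_a .\tag{4.1}$$
Put $\beta=(1+\tau)/2\in(1/2,1)$.

**Proposition 7.** There is $\omega_0\in(0,1/r_0]$ such that the following hold for $\operatorname{Im}\omega>0$ and $|\omega|\le\omega_0$.

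(i) If $1/2<b\le t<N/2$ and $f\in L^2_b$, then
$$|\omega|\,[T(\omega)f]_{-t}\le C_{b,t}\big([f]_{1-t}+[f]_b\big).\tag{4.2}$$

(ii) If $1/2<b\le\beta$, $0<p<b-1/2$ and $|\omega|\ge\omega_1>0$, then
$$\|(1+\sigma)T(\omega)f\|_{(p-1)/2}\le C_{b,p,\omega_1}\|f\|_b .\tag{4.3}$$

*Proof.* Let $|\omega|\le1$ and $u=|\omega|T(\omega)f$. Then $u\in\operatorname{dom}D$, $Qu=u$ and $(\mathcal M-\omega)u=|\omega|Qf$. For a constant $Z\ge3r_0$ to be fixed in Step 2, define
$$\mathcal N(u)^2=\sup_{L\ge Z}\frac1L\int_{y<L}|u|^2\le\|u\|_0^2 .$$
Let $L\ge Z$, $t>1/2$ and $\theta>0$. Summation over dyadic shells gives, for any field $u$,
$$\int_{y>L}y^{-2}|u|^2\le\frac4L\,\mathcal N(u)^2,\qquad [1_{\{y\ge\theta\}}u]_{-t}\le C_{t,\theta,Z}\,\mathcal N(u).\tag{4.4}$$

**Step 1: removing $V$.** Let $\Pi_A$ be the projection of Proposition 4 for the coefficient $A$, and put $w=u-\Pi_Au$. Then $Aw\perp K$ and $Dw=Du$. Also $\|w\|_a\lesssim\|u\|_a$ for $-N/2<a\le0$.

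Since $\Lambda u\perp K$, we have $\Pi_AA^{-1}\Lambda u=0$, and so $u-w=-\Pi_AA^{-1}Vu$. Moreover
$$(M+i\omega A)w=|\omega|(g_1+g_2),\qquad g_1=-i\Lambda Qf,\qquad g_2=-i\frac{\omega}{|\omega|}\big(Vu+A(u-w)\big).$$
Because $|V|\lesssim\rho^{-2\beta}$, Proposition 4 gives
$$\|g_1\|_b\lesssim\|f\|_b,\qquad \|g_2\|_\beta+\|u-w\|_\beta\lesssim\|u\|_{-\beta}=|\omega|^\beta[u]_{-\beta}.\tag{4.5}$$

**Step 2: large scales.** For $L\ge Z$ apply (3.1) with
$$m=\min(|\omega|r/L,\,1),\qquad \psi=|\omega|/\max(L,y).$$
Then $\psi\rho^{-\tau}\le|\omega|^{1+\tau}y^{-2\beta}$ and $|\psi'|=|\omega|^2y^{-2}1_{\{y>L\}}$. Dividing by $|\omega|$, we obtain
$$\frac1L\int_{y<L}|w|^2\lesssim|\omega|^\tau[w]_{-\beta}^2+\int_{y>L}y^{-2}|w|^2+\int|g_1+g_2||w| ,$$
with a constant independent of $Z$ and $L$.

Take the supremum over $L$. By (4.4), we can fix $Z$ so large that the middle term is absorbed on the left. By (4.5), both $\int|g_2||w|$ and $\mathcal N(u-w)^2$ are $\lesssim|\omega|^{2\beta}[u]_{-\beta}^2$. Therefore
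$$\mathcal N(u)^2\le C|\omega|^\tau[u]_{-\beta}^2+C_b\,[f]_b\,[u]_{-b},\tag{4.6}$$
where $C$ does not depend on $b$.

**Step 3: small scales.** We claim that for $1/2<t<N/2$,
$$[u]_{-t}\le C_t\big([f]_{1-t}+\mathcal N(u)\big).\tag{4.7}$$
Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put $\chi=\chi_0(|\omega|r/\theta)$. If $\theta/|\omega|\ge r_0$, then $\chi$ is a cut-off, and
$$u=G\mathcal M(\chi u)+Q(1-\chi)u,\qquad \mathcal M(\chi u)=\chi(\omega u+|\omega|Qf)+i\chi'\Lambda^{-1}\sigma u .$$
We have $y\le2\theta$ on $\operatorname{supp}\chi$, and $|\chi'|\lesssim|\omega|y^{-1}1_{\{y\ge\theta\}}$. So (4.1) gives
$$[u]_{-t}\le C_t'\big(\theta[u]_{-t}+[f]_{1-t}+[1_{\{y\ge\theta\}}u]_{-t}\big),$$
with $C_t'$ independent of $\theta$. Fix $\theta=1/(2C_t')$ and use (4.4) to get (4.7). If $\theta/|\omega|<r_0$ for this $\theta$, then $y>\theta/r_0$ everywhere, and (4.7) follows directly from (4.4).

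**Step 4: proof of (i).** Insert (4.7), with $t=\beta$ and with $t=b$, into (4.6). The first term of (4.6) contributes at most
$$C'|\omega|^\tau\big([f]_{1-\beta}^2+\mathcal N(u)^2\big),$$
with $C'$ independent of $b$. Choose $\omega_0\le1/r_0$ with $C'\omega_0^\tau\le1/2$. Since $|\omega|\le y$, we have $|\omega|^\tau[f]_{1-\beta}^2\le[f]_{1/2}^2$. Thus
$$\mathcal N(u)^2\lesssim[f]_{1/2}^2+[f]_b\big([f]_{1-b}+\mathcal N(u)\big).$$
As $1-t\le1-b<1/2<b$, this implies $\mathcal N(u)\lesssim[f]_{1-t}+[f]_b$. Now (4.7) proves (4.2).

**Step 5: proof of (ii).** Constants may now depend on $\omega_1$. By (i) and (4.5), for every $t>1/2$,
$$\|w\|_{-t}+\|g_1+g_2\|_b+\|u-w\|_0\lesssim\|f\|_b .$$
Apply (3.2) with $m=\min\{r/(3r_0),\,(r/(3r_0))^p,\,L\}$, where $L\ge1$. Uniformly in $L$ we have $m\le\rho^p$, $\psi\lesssim\rho^{p-1}$ and $|\psi'|\lesssim\rho^{p-2}$. Since $p<\tau<1$ and $b-p>1/2$, the right side of (3.2) is
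$$\lesssim\int\rho^{p-1-\tau}|w|^2+\|g_1+g_2\|_b\,\|w\|_{p-b}\lesssim\|f\|_b^2 .$$
Letting $L\to\infty$ gives $\int\rho^{p-1}|(1+\sigma)w|^2\lesssim\|f\|_b^2$. The bound on $u-w$ then gives (4.3). ∎

## 5. Proof of Theorem 1

### Part (a)

It suffices to consider $s,t<N/2$.

**Existence.** Let $\omega\in\Sigma$ be real. Take nonreal $\omega_n\in\Sigma$ with $\omega_n\to\omega$, and let $f_n\rightharpoonup f$ weakly in $L^2_s$. By (4.2), the fields $u_n=T(\omega_n)f_n$ and $Du_n$ are bounded in $L^2_{-t'}$ for every $t'>1/2$.

By (B1), $(1-P)u_n$ is precompact in $L^2_{\rm loc}$. Using $t'<t$, it is precompact in $L^2_{-t}$. The same then holds for $u_n=Q(1-P)u_n$.

Any limit point $u$ lies in $\mathcal D_{\rm loc}$ and solves $(\mathcal M-\omega)u=Qf$. It is radiating by (4.2) and (4.3). Hence $u-\omega^{-1}\Pi f$ is a radiating solution with datum $f$.

**Uniqueness.** Let $u$ be radiating with $(\mathcal M-\omega)u=0$, and let $f\in L^2$ have bounded support. The map $S(E,H)=(E,-H)$ anticommutes with $\mathcal M$ and with $\sigma$. Apply $S$ to a radiating solution with frequency $-\omega$ and datum $-Sf$. This gives $v\in\mathcal D_{\rm loc}$ with
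$$(\mathcal M-\omega)v=f,\qquad v\in\bigcap_{t>1/2}L^2_{-t},\qquad(\sigma-1)v\in L^2_a\ \text{ for some }a>-\tfrac12 .$$
The identity
$$2\sigma u\cdot v=(\sigma+1)u\cdot v+u\cdot(\sigma-1)v$$
shows that $\rho^{-1}\sigma u\cdot v$ is integrable. With $\chi_L=\chi_0(r/L)$ and $L$ large,
$$\langle\Lambda u,f\rangle=\langle\chi_Lu,(D-\omega\Lambda)v\rangle=i\int\chi_L'\,\sigma u\cdot v .$$
The right side tends to $0$ as $L\to\infty$. So $u=0$. An $L^2$ eigenfunction would be radiating, so there are no eigenvalues in $\Sigma$.

**Continuity.** Define $T(\omega)=R(\omega)+\omega^{-1}\Pi$ for real $\omega\in\Sigma$ as well. By uniqueness, the existence argument shows that $T(\omega_n)f_n\to T(\omega)f$ in $L^2_{-t}$ whenever $f_n\rightharpoonup f$.

Let $\omega_n,\omega_n'\to\omega$ be two nonreal sequences in $\Sigma$. Choose almost maximizing unit vectors for $T(\omega_n)-T(\omega_n')$ and pass to weakly convergent subsequences. This shows $\|T(\omega_n)-T(\omega_n')\|\to0$. Hence $T(\omega)$ is the norm limit of $T$ from the nonreal part of $\Sigma$. Continuity on $\Sigma$ follows, and (4.2) holds on all of $\Sigma$.

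### Part (b)

For $\omega\in\Sigma$, and for $v\in\operatorname{dom}D$ with bounded support, uniqueness gives
$$T(\omega)Q=T(\omega),\qquad T(\omega)(\mathcal M-\omega)v=Qv .\tag{5.1}$$
Put $\mathcal R=T(\omega)-\sum_{j=0}^{J-1}\omega^jG^{j+1}$. The choice of $J$ means that
$$-t<s-J\le1-t .\tag{5.2}$$

**Upper bound.** Let $f\in L^2_s$. Since $s-J>-N/2$, we may iterate (4.1) to get
$$[\omega^jG^jf]_{s-j}\lesssim[f]_s\qquad(0\le j\le J).\tag{5.3}$$
Let $v=\sum_{j=0}^{J-1}\omega^jG^{j+1}f$. Then $Qv=v$ and $(\mathcal M-\omega)v=Qf-\omega^JG^Jf$. With $\chi=\chi_0(|\omega|r)$, apply (5.1) to $\chi v$. This gives
$$\mathcal Rf=T(\omega)\tilde f-Q(1-\chi)v,\qquad \tilde f=(1-\chi)Qf+\chi\,\omega^JG^Jf-i\chi'\Lambda^{-1}\sigma v .$$

Put $b=\min(s,t)$. The three terms of $\tilde f$ are estimated as follows.

- The first is supported in $y\ge1$, where $y^{1-t}+y^b\lesssim y^s$.
- The second is supported in $y\le2$, where $y^{1-t}+y^b\lesssim y^{s-J}$ by (5.2).
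- The third is supported in $1\le y\le2$ and is bounded by $C|\omega||v|$.

So (4.1) and (5.3) give $[\tilde f]_{1-t}+[\tilde f]_b\lesssim[f]_s$.

On $y\ge1$ we have $y^{-t}\le y^{s-j}$ for $j\le J$, by (5.2). Hence $|\omega|[(1-\chi)v]_{-t}\lesssim[f]_s$. By (4.2) and (4.1),
$$|\omega|[\mathcal Rf]_{-t}\lesssim[f]_s .$$
In unscaled norms this reads $\|\mathcal Rf\|_{-t}\lesssim|\omega|^{s+t-1}\|f\|_s$.

**Lower bound.** Fix $U\in C_c^\infty(\{1<r<2\})$ with $MU\ne0$, and put
$$w_j(x)=|\omega|^{N/2}\big((iM)^jU\big)(|\omega|x).$$
These are test forms in $\Omega$. The norms $[w_j]_a$ do not depend on $\omega$, and $[w_1]_{-t}>0$. By (C),
$$\mathcal Mw_j=|\omega|(w_{j+1}+e_j),\qquad e_j=(\Lambda^{-1}-I)w_{j+1},\qquad [e_j]_a\lesssim|\omega|^\tau\ \text{ for every }a .$$
Hence $|\omega|Gw_{j+1}=Qw_j-|\omega|Ge_j$ and $Qw_1=w_1+\Pi e_0$. Iterating,
$$(|\omega|G)^Jw_{J+1}=w_1+\Pi e_0-\sum_{j=1}^J(|\omega|G)^je_j .$$
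Since $J-t<s<N/2$, (4.1) gives $[(|\omega|G)^je_j]_{-t}\lesssim[e_j]_{j-t}\lesssim|\omega|^\tau$. Likewise $[\Pi e_0]_{-t}\lesssim|\omega|^\tau$. So $[\omega^JG^Jw_{J+1}]_{-t}\ge c>0$ for small $|\omega|$.

Take $f=(\mathcal M-\omega)w_{J+1}$, so that $[f]_s\lesssim|\omega|$. By (5.1) and $G\mathcal Mw_{J+1}=Qw_{J+1}$, the sum in $\mathcal Rf$ telescopes, and $\mathcal Rf=\omega^JG^Jw_{J+1}$. Therefore $\|\mathcal Rf\|_{-t}\ge c|\omega|^t$, while $\|f\|_s\lesssim|\omega|^{1-s}$. This is the lower bound.

### Part (c)

If $s+t\le2$, then $s,t<3/2\le N/2$ and $J=1$, so (b) applies. Otherwise decrease $s$ and $t$, keeping both above $1/2$, until $s+t=2$. ∎

## 6. Proof of Corollary 2

We have
$$\mathcal L_{\omega_n}f_n=iT(\omega_n)\Lambda^{-1}f_n-i\omega_n^{-1}\Pi\Lambda^{-1}f_n .$$
The first term tends to $iG\Lambda^{-1}f$ by Theorem 1(c). The equivalence now follows from Proposition 4(i) and the identities $\Pi\Lambda^{-1}=\Pi\Lambda^{-1}P$ and $P=P\Lambda\Pi\Lambda^{-1}$.

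Now consider the setting of [P1, Theorem 5.3]. Let $X$ be the space of pairs whose components lie in $L^2$ together with their $d$ and $\delta$, and have zero tangential trace. The domain hypothesis of that theorem (see [P3, Section 4]) provides two things:

- the embedding $X\subset L^2_{\rm loc}$ is compact;
- there are finitely many $b_\ell\in K$ of bounded support such that the only $k\in X$ with $Mk=0$, $M'k=0$ and all $\langle k,b_\ell\rangle=0$ is $k=0$.

Put $k_n=\omega_n^{-1}Pf_n$. Then $M'k_n=\omega_n^{-1}M'f_n$ and $\langle k_n,b_\ell\rangle=\omega_n^{-1}\langle f_n,b_\ell\rangle$. The data hypotheses of that theorem say that these converge, in $L^2_s$ and in $\mathbb C$ respectively. They also give $k_n\in K\cap X$, because the second components of $f_n$ and $(1-P)f_n$ both have zero tangential trace.

We claim that
$$\|k\|_{s-1}\lesssim\|M'k\|_s+\sum_\ell|\langle k,b_\ell\rangle|\qquad(k\in K\cap X,\ M'k\in L^2_s).$$
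Otherwise take a normalized sequence along which the right side tends to zero. By compactness and (2.1), a subsequence converges in $L^2_{s-1}$ to some $k\neq0$ with $Mk=0$, $M'k=0$ and $\langle k,b_\ell\rangle=0$. By (2.1) with $a=1$, $k$ lies in $L^2$ and hence in $X$. This is a contradiction.

So $k_n$ converges in $L^2_{s-1}\subset L^2_{-t}$. Hence $u_n=\mathcal L_{\omega_n}f_n$ converges in $L^2_{-t}$ for every $t>1/2$. Finally,
$$Mu_n=f_n-i\omega_n\Lambda u_n,\qquad M'\Lambda u_n=-iM'k_n,\qquad\langle\Lambda u_n,b_\ell\rangle=-i\langle k_n,b_\ell\rangle .$$
Thus the convergence holds in the graph norms of [P1], and the limit solves the static problem stated there. ∎

## 7. Proof of Theorem 3

We use a resonance construction of Wigner–von Neumann type, carried out in Prüfer variables.

**Reduction to an ODE.** In vector notation, $M(E,H)=(-\operatorname{curl}H,\operatorname{curl}E)$. Put $Y=e_3\times x/r$. Fix a nonzero $h\ge0$ in $C_c^\infty((1,2))$ and let $f=(r^{-1}h(r)Y,0)$. All our coefficients will equal $1$ on $(1,2]$. Since $r^{-1}hY=\operatorname{curl}(r^{-2}h\,x_3\,x)$, we have $\Lambda f=f\in\operatorname{ran}D$. So $\Pi f=0$.

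Take $E=r^{-1}w(r)Y$ and $H=i\omega^{-1}\operatorname{curl}E$. Then $(\mathcal M-\omega)(E,H)=f$, with its boundary condition, becomes
$$-w''+2r^{-2}w-\omega^2\varepsilon w=\omega h,\qquad w(1)=0 .\tag{7.1}$$

Suppose for now that $\varepsilon-1$ has compact support. Let $v$ be the homogeneous solution with $v(1)=0$ and $v'(1)=1$. Let $w_+$ be the homogeneous solution equal to $e^{i\omega r}(1+i/(\omega r))$ for large $r$. With the Wronskian $W=v'w_+-vw_+'$, a solution of (7.1) is
$$w(r)=\frac\omega W\int v(\min(r,r'))\,w_+(\max(r,r'))\,h(r')\,dr' .$$
For $\operatorname{Im}\omega>0$ this gives $R(\omega)f$, and $\langle R(\omega)f,f\rangle=c_0\int wh\,dr$ with $c_0=\int_{S^2}|Y|^2$.

For real $\omega>0$ write $v'=\alpha\cos\vartheta$ and $\omega v=\alpha\sin\vartheta$ with $\alpha>0$. Then $|W|=\alpha(\infty)$. This is nonzero, because the real solution $v$ is not a multiple of $w_+$. So the formula for $w$ is continuous up to such $\omega$. Multiplying (7.1) by $\bar w$, integrating and taking imaginary parts gives
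$$\operatorname{Im}\int wh\,dr=\frac{\omega^2}{\alpha(\infty)^2}\Big(\int vh\,dr\Big)^2 .\tag{7.2}$$
For $\omega\le1/2$ we have $2r^{-2}>\omega^2$ on $(1,2]$, so $v>0$ there. Thus $\int vh$ is positive and independent of $\varepsilon$.

**Construction of $\varepsilon$.** Start with $\varepsilon=1$. At stage $n\ge2$ put $\omega=1/n$, and choose $L>2$ beyond all earlier modifications. With $\kappa=2/(\omega r^2)-\omega(\varepsilon-1)$, the Prüfer equations are
$$\vartheta'=\omega-\kappa\sin^2\vartheta,\qquad(\log\alpha^2)'=\kappa\sin2\vartheta .$$
Take $\zeta\in C_c^\infty((L,L'))$ with $0\le\zeta\le1$, $|\zeta'|\le2$ and $\zeta=1$ on $[L+1,L'-1]$. For $r\ge L$ set
$$\varepsilon=1+\zeta(r)\,\frac{\sin2\vartheta(r)}r ,$$
where $\vartheta$ solves the first Prüfer equation with this expression inserted, starting from its known value at $L$.

For $L$ large we have $\omega/2\le\vartheta'\le2\omega$ on $[L,\infty)$. Hence $|\varepsilon-1|\le1/r$ and $|\varepsilon'|\le C/r$ with an absolute constant $C$. Moreover
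$$\log\frac{\alpha(\infty)^2}{\alpha(L)^2}\le\frac2{\omega L}-\omega\int_{L+1}^{L'-1}\frac{\sin^22\vartheta}r\,dr ,$$
and the right side tends to $-\infty$ as $L'\to\infty$.

By (7.2) we can therefore choose $L'$, and then $\omega_n$ with $\operatorname{Im}\omega_n>0$ and $|\omega_n-1/n|<n^{-2}$, such that the medium at stage $n$ satisfies
$$|\langle R(\omega_n)f,f\rangle|>2e^n .$$

For fixed nonreal $\omega_n$, the field $R(\omega_n)f=(D-\omega_n\Lambda)^{-1}f$ depends continuously in $L^2$ on $\varepsilon\in L^\infty$. Later modifications have disjoint supports, and one starting at radius $L$ has size at most $1/L$. Choosing all later radii large enough, we retain $|\langle R(\omega_n)f,f\rangle|\ge e^n$ for the final medium and every $n$. Since $|\omega_n|\sim1/n$, the theorem follows. ∎
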